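\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cont}{\mathfrak c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Rigid Boolean spaces with homogeneous squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in ZFC, a rigid zero-dimensional compact Hausdorff space
whose square is homogeneous. Its algebra of clopen sets is a rigid Boolean
algebra whose free product with itself is homogeneous.

More generally, for every integer $k\geq2$ we obtain a separable Boolean
space $X$ of weight $2^{\aleph_0}$ with the following properties:
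\begin{itemize}
\item[(i)] for $n<k$, an autohomeomorphism of $X^n$ can only rearrange the
coordinates of a point, and
\item[(ii)] $X^k$ is homogeneous and is homeomorphic to each of its
nonempty clopen subsets.
\end{itemize}
There are $2^{2^{\aleph_0}}$ pairwise nonhomeomorphic such spaces that all
have the same $k$-th power.
\end{abstract}

\maketitle

\section{Introduction}
A space is called {\em homogeneous} if its autohomeomorphisms act
transitively on it, and {\em rigid} if it has no autohomeomorphism other
than the identity. Products of homogeneous spaces are homogeneous, but the
factors of a homogeneous product need not be. Answering a question of
Arhangel'ski\u{\i} \cite{arhangelskii}, van Mill \cite{vanmill} found a
rigid compact space whose square is the Hilbert cube, and he asked for
compact examples of finite dimension. Ancel and Singh \cite{ancelsingh}
supplied such examples in all finite dimensions $\geq4$, and Ancel, Duvall
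and Singh \cite{ads} in dimension $3$. The squares of their spaces are
manifolds.

In dimension zero there are noncompact examples. Van Engelen
\cite{vanengelen} constructed a nonhomogeneous zero-dimensional Borel set
whose square is a topological group, and Lawrence \cite{lawrence} a rigid
set of reals with a homogeneous square. For infinite powers there is the
theorem of Dow and Pearl \cite{dowpearl} that $X^\omega$ is homogeneous
whenever $X$ is zero-dimensional and first countable.

These results leave open the case of finite powers of {\em Boolean spaces},
that is, of zero-dimensional compact Hausdorff spaces. An infinite
metrizable Boolean space is never rigid, since it either has two isolated
points or includes a clopen Cantor set. So an example has to be
nonmetrizable. We know of no earlier construction, even under additional
set-theoretic assumptions, of an infinite rigid Boolean space with a
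homogeneous finite power.

We settle this case, and we can prescribe the exponent at which homogeneity
first occurs. Let $\cont=2^{\aleph_0}$, and let $\Clop(X)$ be the algebra
of clopen subsets of a Boolean space $X$. This algebra is {\em homogeneous}
if all nonempty clopen subsets of $X$ are homeomorphic to $X$.

\begin{thm}\label{main}
For every integer $k\geq2$ there is a separable Boolean space $X$ of weight
$\cont$ with the following properties:
\begin{itemize}
\item[(i)] If $1\leq n<k$ and $h$ is an autohomeomorphism of $X^n$, then
for every $x\in X^n$ the tuple $h(x)$ is a rearrangement of $x$. In
particular, $X$ is rigid.
\item[(ii)] Both $X^k$ and $\Clop(X^k)$ are homogeneous, and
$X^n\cong X^k$ whenever $k\leq n\leq\omega$.
\end{itemize}
Moreover, there is a family of $2^\cont$ pairwise nonhomeomorphic such
spaces for which all products of $k$ members of the family, with
repetitions allowed, are homeomorphic.
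\end{thm}

Thus below the exponent $k$ the orbits are as small as they can be in a
power, while from $k$ on there is a single orbit. The number $2^\cont$ is
the largest possible for Boolean spaces of weight $\cont$.

The proof rests on homogeneous spaces $A$ and $B$ such that $A^k$ absorbs
$B$ as a factor although $B$ is not even a retract of $A^{k-1}$. In Section
\ref{roots} we start from $\cont$ sufficiently unrelated pairs of this
kind. We attach a different space $B$ over each clopen set. This makes the
resulting space rigid, and the attached spaces disappear in the $k$-th
power.

Section \ref{game} provides a combinatorial model for such a pair, in terms
of a group acting on the Cantor set. The argument there adapts the game
method of Marks \cite{marks}. In Section \ref{examples} we assign a
homogeneous Boolean space to every nonempty clopen subset of this Cantor
set, in such a way that disjoint unions become products. The idea of
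transferring the arithmetic of a semigroup to products of spaces is
familiar from the work of Trnkov\'a \cite{trnkova}. Here we have to keep
the spaces homogeneous and to control all retractions between them.

\section{Extracting rigid roots}\label{roots}
The integer $k\geq2$ is fixed throughout. We call $Y$ a {\em retract} of
$Z$ if there are continuous maps $i:Y\to Z$ and $r:Z\to Y$ with
$r\circ i=\id_Y$. This relation is transitive. Nonempty clopen subspaces
are retracts, and so are the factors of a nonempty product.

\begin{lemma}\label{criterion}
For $\xi<\cont$ let $A_\xi$ and $B_\xi$ be nonempty Boolean spaces of
weight at most $\cont$. Put
$$\Pi:=\prod_{\xi<\cont}(A_\xi\times B_\xi)\quad\mbox{and}\quad
\Pi_\xi:=A_\xi\times\prod_{\eta\neq\xi}(A_\eta\times B_\eta).$$
Suppose that for every $\xi<\cont$,
\begin{itemize}
\item[(i)] $A_\xi^k\times B_\xi\cong A_\xi^k$, and
\item[(ii)] $B_\xi$ is not a retract of $\Pi_\xi^{k-1}$.
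\end{itemize}
Then there is a family of $2^\cont$ pairwise nonhomeomorphic retracts of
$\Pi$ such that
\begin{itemize}
\item[(a)] every product of $k$ members of the family, with repetitions
allowed, is homeomorphic to $\prod_{\xi<\cont}A_\xi^k$, and
\item[(b)] if $X$ is in the family and $U$ is a nonempty proper clopen
subset of $X$, then $U$ is not a retract of $(X\setminus U)^{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $(a_\xi(y),b_\xi(y))$ for the $\xi$-th coordinate of $y\in\Pi$, and
fix points $o_\xi\in B_\xi$. Partition $\cont$ into sets $I_m$,
$m\in\omega$, of size $\cont$. For $m\geq1$ let $(Q_\xi)_{\xi\in I_m}$ list
all clopen subsets of $\Pi$ that depend only on the coordinates in
$I_{<m}:=\bigcup_{j<m}I_j$. Every clopen subset of $\Pi$ depends on
finitely many coordinates and therefore occurs in one of these lists. For
each $\xi\in I_0$ choose $Q_\xi\in\{\emptyset,\Pi\}$. Each of the $2^\cont$
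possible choices gives a closed subspace
$$X:=\{y\in\Pi:\forall\xi<\cont\,(y\notin Q_\xi\Rightarrow
b_\xi(y)=o_\xi)\}.$$
These spaces form our family.

Define $R:\Pi\to X$ by recursion on $m$. Suppose that
$R(y)\restriction I_{<m}$ is known and $\xi\in I_m$. Then it is already
decided whether $R(y)\in Q_\xi$. If it is in $Q_\xi$, let the $\xi$-th
coordinate of $R(y)$ be $(a_\xi(y),b_\xi(y))$. Otherwise let it be
$(a_\xi(y),o_\xi)$. By induction all coordinates of $R$ are continuous, and
$R$ is the identity on $X$. Hence $X$ is a retract of $\Pi$. We note two
more consequences.
\begin{enumerate}
\item $X\setminus Q_\xi$, if nonempty, is a retract of $\Pi_\xi$.
\item If $X\cap Q_\xi$ is nonempty, then $B_\xi$ is a retract of it.
\end{enumerate}
For (1), identify $\Pi_\xi$ with $\{y\in\Pi:b_\xi(y)=o_\xi\}$. Then $R$
retracts $\Pi_\xi$ onto $X\cap\Pi_\xi$, of which $X\setminus Q_\xi$ is a
clopen subset. For (2), fix $y\in X\cap Q_\xi$. Given $b\in B_\xi$, replace
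$b_\xi(y)$ by $b$ and apply $R$. The resulting point $i(b)$ lies in
$X\cap Q_\xi$, and $b_\xi(i(b))=b$.

Every clopen subset of $X$ has the form $X\cap Q_\xi$, so (b) follows from
(1), (2) and (ii). The same three statements show that for $\xi\in I_0$,
the space $B_\xi$ is a retract of $X$ exactly when $Q_\xi=\Pi$. Hence
different choices give nonhomeomorphic spaces.

For (a), let $X_l$, $l<k$, be members of the family, defined from the sets
$Q^l_\xi$. By (i), for all $\xi<\cont$ and $F\subseteq k$ there is a
homeomorphism $h_{\xi,F}:A_\xi^k\times B_\xi^F\to A_\xi^k$. For
$y=(y_l)_{l<k}\in\prod_{l<k}X_l$ let
$$h(y)(\xi):=h_{\xi,F}\bigl((a_\xi(y_l))_{l<k},(b_\xi(y_l))_{l\in F}\bigr),
\quad\mbox{where }F=\{l<k:y_l\in Q^l_\xi\}.$$
For fixed $\xi$ the set $F$ is a locally constant function of $y$, so $h$
is continuous. Given $z\in\prod_{\xi<\cont}A_\xi^k$, the equation $h(y)=z$
has exactly one solution. Indeed, once the $y_l\restriction I_{<m}$ are
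known, so is the set $F$ belonging to any $\xi\in I_m$. Then $z(\xi)$
determines all $a_\xi(y_l)$ and the $b_\xi(y_l)$ with $l\in F$, while the
other $b_\xi(y_l)$ have to be $o_\xi$. By compactness, $h$ is a
homeomorphism.
\end{proof}

Condition (b) is a strong form of rigidity.

\begin{lemma}\label{rearrange}
Let $X$ be a Boolean space without isolated points which satisfies {\rm(b)}
of Lemma \ref{criterion}. If $1\leq n<k$ and $h$ is an autohomeomorphism of
$X^n$, then $h(x)$ is a rearrangement of $x$ for every $x\in X^n$.
\end{lemma}

\begin{proof}
Suppose that a coordinate $x_j$ of $x$ does not occur among the coordinates
of $h(x)$. Then $x$ has a clopen neighborhood $V=\prod_{l<n}V_l$ with
$h[V]\subseteq(X\setminus V_j)^n$. Now $V_j$ is a retract of $h[V]$, hence
of $(X\setminus V_j)^n$, and hence of $(X\setminus V_j)^{k-1}$. This
contradicts (b).

It follows that $h(x)$ is a rearrangement of $x$ whenever the coordinates
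of $x$ are pairwise distinct. Such points are dense in $X^n$, and the set
of points $x$ for which $h(x)$ is a rearrangement of $x$ is closed.
\end{proof}

The homogeneity of the dual algebra will come from a standard absorption
argument. Topological sums are denoted by $\oplus$.

\begin{lemma}\label{clopen}
If $H$ is a homogeneous Boolean space, then $\Clop(H\times2^\omega)$ is
homogeneous.
\end{lemma}

\begin{proof}
For a nonempty clopen set $U\subseteq H$ let $U':=U\times2^\omega$. Then
$U'\oplus U'\cong U'$. Since $U'$ is clopen in $H'$, this gives
$H'\oplus U'\cong H'$. Finitely many images of $U$ under autohomeomorphisms
cover $H$. So $H'$ is homeomorphic to a clopen subset of a finite sum of
copies of $U'$, and hence to a clopen subset of $U'$. As before we get
$U'\oplus H'\cong U'$. Therefore $U'\cong H'$. Finally, every nonempty
clopen subset of $H'$ is homeomorphic to a finite sum of spaces of the form
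$U'$.
\end{proof}

\section{Adapting Marks' game}\label{game}
Let $G$ be the free product of groups $G_n$, $n\in\omega$, each cyclic of
order $k$. Let $\mathcal C:=\{gG_n:g\in G\wedge n\in\omega\}$, and let
$\Omega$ be the space of all choice functions on $\mathcal C$, with the
product topology. It is homeomorphic to the Cantor set. The group $G$ acts
on $\Omega$ by the homeomorphisms
$$(gp)(c):=g\cdot p(g^{-1}c).$$
Put $T_n:=\{p\in\Omega:p(G_n)=1\}$. For each $n$, the $k$ clopen sets
$sT_n$, $s\in G_n$, partition $\Omega$. In particular, $T_0$ can be cut
into clopen pieces whose translates fit disjointly into $k$ copies of
$T_1$. We show that $k-1$ copies of each of $T_1,T_2,\dots$ together do not
suffice.

The next lemma is a variant, for our space $\Omega$, of Marks' Main Lemma
\cite[Lemma 2.1]{marks}. The way the strategies are combined in its proof
is his.

\begin{lemma}\label{orbit}
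If $(U_n)_{n\in\omega}$ is a cover of $\Omega$ by clopen sets, then for
some $n$ the set $U_n$ includes a $G_n$-orbit.
\end{lemma}

\begin{proof}
A coset $c$ of $G_n$ has a unique representative whose reduced word does
not end in a letter from $G_n$. The length of this word is the {\em depth}
of $c$. If the word is nonempty and its first letter is in $G_m$, we say
that $c$ has {\em direction} $m$. The coset $G_n$ itself has direction $n$.
Let $\mathcal C_n$ be the set of cosets of direction $n$, and let
$\mathcal D_n:=\mathcal C\setminus\mathcal C_n$. Then
$\mathcal C_n\setminus\{G_n\}$ is the disjoint union of the sets
$t\mathcal D_n$, $t\in G_n\setminus\{1\}$. Multiplication by such a $t$
increases the depth of each member of $\mathcal D_n$ by one.

For $n\in\omega$ and $s\in G_n$ consider the game $\Gamma(n,s)$ in which
two players build a point $p\in\Omega$ with $p(G_n)=s$. In round
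$j\in\omega$, player I defines $p$ on the members of $\mathcal D_n$ of
depth $j$. Then player II defines $p$ on the members of $\mathcal C_n$ of
depth $j+1$. Player I wins if $p\in U_n$. The payoff set is clopen, so the
game is determined by the Gale--Stewart theorem \cite[20.1]{kechris}.

Suppose that for every $n$ there is $s_n\in G_n$ such that II has a winning
strategy in $\Gamma(n,s_n)$. Put $p(G_n):=s_n$ for all $n$. When $p$ is
defined on all cosets of depth at most $j$, use the $n$-th strategy to
define it on the members of $\mathcal C_n$ of depth $j+1$, for all $n$ at
once. The resulting point belongs to no $U_n$, which is impossible.

Hence there is $n$ such that I has a winning strategy in $\Gamma(n,s)$ for
every $s\in G_n$. We build $p$ with $p(G_n)=1$ so that for each $s\in G_n$,
the point $sp$ is an outcome of the strategy for $\Gamma(n,s)$. Note that
$(sp)(G_n)=s$. To specify $sp$ on $\mathcal D_n$ is to specify $p$ on
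$s^{-1}\mathcal D_n$, and the latter sets partition
$\mathcal C\setminus\{G_n\}$. At stage $j$ we let the strategy for
$\Gamma(n,s)$ specify $sp$ on the members of $\mathcal D_n$ of depth $j$,
for all $s$ at once. The earlier moves of II in this game are the values
$$(sp)(tc)=t\cdot(t^{-1}sp)(c),$$
where $t\in G_n\setminus\{1\}$ and $c\in\mathcal D_n$ has depth less than
$j$. These values have been specified at earlier stages. So the recursion
goes through, and $sp\in U_n$ for all $s\in G_n$.
\end{proof}

Let $\Theta$ be the countable set of all triples $(l,n,g)$ with
$0\leq l<k-1$, $1\leq n<\omega$ and $g\in G$. Such a triple stands for
translation by $g$ into the $l$-th copy of $T_n$.

\begin{lemma}\label{nopacking}
There is no finite partition of $T_0$ into clopen sets $V_j$, with triples
$(l_j,n_j,g_j)\in\Theta$, such that $g_jV_j\subseteq T_{n_j}$ for all $j$
and $g_jV_j\cap g_{j'}V_{j'}=\emptyset$ whenever $j\neq j'$ and
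$(l_j,n_j)=(l_{j'},n_{j'})$.
\end{lemma}

\begin{proof}
In the group of continuous functions $\Omega\to\mathbb Z$, let $N_n$ be the
subgroup generated by the functions $f-f\circ s$ with $s\in G_n$. Let
$N:=\sum_nN_n$. Since the $G_n$ generate $G$, we have $f-f\circ g\in N$ for
all $f$ and all $g\in G$. Every member of $N_n$ has sum $0$ over each
$G_n$-orbit.

Suppose there is a partition as in the statement. Put
$$h_0:=(k-1)1_{T_0}\quad\mbox{and}\quad
h_n:=\sum_{j:\,n_j=n}1_{g_jV_j}\quad(n\geq1).$$
Then $0\leq h_n\leq(k-1)1_{T_n}$ for all $n$, so $h_n$ has sum at most
$k-1$ over each $G_n$-orbit. Modulo $N$ we have
$1_\Omega\equiv k1_{T_0}\equiv\sum_nh_n$. Thus $1_\Omega=\sum_nf_n$, where
$f_n\in h_n+N_n$ and all but finitely many $f_n$ vanish. The clopen sets
$U_n:=\{p:f_n(p)\geq1\}$ cover $\Omega$. By Lemma \ref{orbit}, some $U_n$
includes a $G_n$-orbit. This orbit has $k$ points, but the sum of $f_n$
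over it is at most $k-1$, a contradiction.
\end{proof}

We need a version of this lemma for convergent sequences. Fix a countable
dense $G$-invariant set $E\subseteq\Omega$, and let
$$E_n:=E\cap T_n,\qquad
J^*:=\{(l,n,e):l<k-1\wedge n\geq1\wedge e\in E_n\}.$$
Suppose that $\Phi$ assigns a finite subset of $E_0$ to every member of
$J^*$. For $\theta=(l,n,g)\in\Theta$ and $e\in E_0$ put
$\Phi_\theta(e):=\Phi(l,n,ge)$ if $ge\in T_n$, and
$\Phi_\theta(e):=\emptyset$ otherwise. For $D\subseteq E_0$ let
$\Phi_\theta[D]:=\bigcup_{e\in D}\Phi_\theta(e)$. An infinite set
$D\subseteq E_0$ is {\em convergent} if its injective enumerations converge
in $\Omega$.

\begin{lemma}\label{sequences}
For every such $\Phi$ there are uncountably many convergent sets
$D\subseteq E_0$ such that the symmetric difference
$\Phi_\theta[D]\mathbin{\triangle}D$ is infinite for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
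Call $\theta=(l,n,g)$ {\em good} on a clopen set $V\subseteq T_0$ if for
some finite set $F$,
$$\Phi_\theta(e)\setminus F=\{e\}\quad\mbox{for all }
e\in(V\cap E)\setminus F.$$
This remains true if $F$ is enlarged or $V$ is shrunk. It implies
$gV\subseteq T_n$, because $(V\cap E)\setminus F$ is dense in $V$.

Assume that every point of $T_0$ has a clopen neighborhood on which some
triple is good. Then there are a finite clopen partition $(V_j)$ of $T_0$
and triples $(l_j,n_j,g_j)$ that are good on $V_j$, with a common witness
$F$. By Lemma \ref{nopacking}, there are $j\neq j'$ with
$(l_j,n_j)=(l_{j'},n_{j'})$ such that $g_jV_j$ meets $g_{j'}V_{j'}$. The
intersection contains infinitely many points of $E$. So there are
$e\in(V_j\cap E)\setminus F$ and $e'\in(V_{j'}\cap E)\setminus F$ with
$g_je=g_{j'}e'$. But then
$\{e\}=\Phi(l_j,n_j,g_je)\setminus F=\{e'\}$, although $V_j$ and $V_{j'}$
are disjoint.

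Hence there is $p\in T_0$ such that no triple is good on a neighborhood of
$p$. Let $(O_m)_{m\in\omega}$ be a strictly decreasing clopen neighborhood
base at $p$ with $O_0=T_0$. Let $Z$ be the set of all
$D\subseteq E_0\setminus\{p\}$ such that $D\setminus O_m$ is finite for
every $m$. The sets
$$[D,m]:=\{D'\in Z:D'\setminus O_m=D\setminus O_m\}$$
form a base for a topology on $Z$. In this topology $Z$ is a countable
product of countably infinite discrete spaces, so $Z\cong\omega^\omega$.
Only countably many members of $Z$ are finite, and all others are
convergent. By the Baire category theorem it is enough to show that for
every $\theta\in\Theta$ and every finite $F\subseteq E_0$, the set
$$Z_{\theta,F}:=\{D\in Z:\Phi_\theta[D]\mathbin{\triangle}D\subseteq F\}$$
is nowhere dense.

Suppose it is dense in $[D_0,m]$, where we may assume
$D_0\cap O_m=\emptyset$. Let $F':=F\cup D_0\cup\Phi_\theta[D_0]\cup\{p\}$.
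Consider $e\in(O_m\cap E)\setminus\{p\}$. If there were
$b\in\Phi_\theta(e)\setminus F'$ with $b\neq e$, then
$\{D\in[D_0,m]:e\in D\wedge b\notin D\}$ would be a nonempty open set
missing $Z_{\theta,F}$. Therefore
$$\Phi_\theta(e)\setminus F'\subseteq\{e\}\quad\mbox{for all }
e\in(O_m\cap E)\setminus\{p\}.$$
Now let $e\in(O_m\cap E)\setminus F'$, and choose
$D\in Z_{\theta,F}\cap[D_0,m]$ with $e\in D$. Then $e\in\Phi_\theta(e')$
for some $e'\in D$. Since $e\notin\Phi_\theta[D_0]$, we have $e'\in O_m$,
and the displayed inclusion gives $e'=e$. Thus $F'$ witnesses that $\theta$
is good on $O_m$, contrary to the choice of $p$.
\end{proof}

\section{Examples of rigid spaces with homogeneous powers}\label{examples}
We regard $C:=2^\omega$ as a compact group. Let $\Fin$ be its subgroup of
sequences with finite support. A set $S\subseteq C$ is {\em invariant} if
$S+\Fin=S$. Our spaces are assembled from pieces in which the points of an
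invariant set are doubled. We first choose these sets, by a diagonalization
in the style of Sierpi\'nski.

\begin{lemma}\label{types}
There are pairwise disjoint invariant sets $S_\delta\subseteq C$,
$\delta<\cont$, with the following property. For every $\delta<\cont$ and
every countable family $\mathcal F$ of Borel functions $C\to C$ there is a
countable set $K\subseteq C$ such that uncountably many $s\in S_\delta$
satisfy $f(s)\in S_\delta\cup K$ for all $f\in\mathcal F$.
\end{lemma}

\begin{proof}
It suffices to consider families $\mathcal F$ that contain the identity.
Only countably many $a\in C$ have a nonmeager preimage under some
$f\in\mathcal F$. Let $K_{\mathcal F}$ be a countable invariant set
containing all of them, and put
$$V_{\mathcal F}(s):=(\{f(s):f\in\mathcal F\}+\Fin)\setminus
K_{\mathcal F}.$$
These sets are countable and invariant. The relation
$V_{\mathcal F}(s)\cap V_{\mathcal F}(s')\neq\emptyset$ is Borel and has
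meager sections. By the Kuratowski--Ulam theorem \cite[8.41]{kechris} it is
meager. Mycielski's theorem \cite[19.1]{kechris} says that for every meager
subset of $C^2$ there is a Cantor set no two distinct points of which form
a pair in that subset. So there are $\cont$ points
$s\in C\setminus K_{\mathcal F}$ whose sets $V_{\mathcal F}(s)$ are
pairwise disjoint.

Let $(\delta_\beta,\mathcal F_\beta)_{\beta<\cont}$ list every pair
$(\delta,\mathcal F)$ uncountably often. Recursively choose
$s_\beta\notin K_{\mathcal F_\beta}$ such that
$V_\beta:=V_{\mathcal F_\beta}(s_\beta)$ is disjoint from
$\bigcup_{\gamma<\beta}V_\gamma$. This is possible because that union has
size less than $\cont$. Note that $s_\beta\in V_\beta$. The sets
$S_\delta:=\bigcup\{V_\beta:\delta_\beta=\delta\}$ are as required.
\end{proof}

From now on the sets $S_\delta$ are called {\em types}.

For $a,s\in C$ let $\Delta(a,s)$ be the least $j$ with $a(j)\neq s(j)$,
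where $\Delta(s,s):=\omega$. For $(n,a)\in(\omega+1)\times C$ with
$(n,a)\neq(\omega,s)$ put
$$\varphi_s(n,a):=a(j+1)+s(j+1)\pmod2,\quad\mbox{where }
j=\min(n,\Delta(a,s)).$$
The function $\varphi_s$ is locally constant on its domain.

\begin{defn}
For a type $S$ let $W(S)$ be the closed subspace of
$(\omega+1)\times C\times2^S$ consisting of the triples $(n,a,\varepsilon)$
such that $\varepsilon(s)=\varphi_s(n,a)$ for all $s\in S$ with
$(n,a)\neq(\omega,s)$. The coordinate functions on $W(S)$ are denoted by
$\nu$, $\alpha$ and $\varepsilon_s$, $s\in S$. We put $\rho:=(\nu,\alpha)$.
\end{defn}

This is a resolution in the sense of Fedorchuk (see \cite{watson}). The map
$\rho$ sends $W(S)$ onto $(\omega+1)\times C$. For $s\in S$ there are two
points over $(\omega,s)$, which we call $s^0$ and $s^1$ according to the
value of $\varepsilon_s$. All other fibers of $\rho$ are singletons. We
move points of $W(S)$ by matching clopen sets of equal measure, a device
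that also underlies van Douwen's example in \cite{vandouwen}.

\begin{lemma}\label{piece}
\begin{itemize}
\item[(i)] $W(S)$ is first countable.
\item[(ii)] Every neighborhood of a point $v\in W(S)$ includes a set
$\rho^{-1}[O\times V]$, where $O$ is an open neighborhood of $\nu(v)$ and
$V\subseteq C$ is nonempty and open. In particular, $\nu$ is an open map.
\item[(iii)] If $\nu(v)=\nu(v')$, then $W(S)$ has an autohomeomorphism $h$
with $\nu\circ h=\nu$ and $h(v)=v'$.
\end{itemize}
\end{lemma}

\begin{proof}
For finite $n$ the set $\nu^{-1}(n)$ is clopen, and $\alpha$ maps it
homeomorphically onto $C$. So we only have to consider points $v$ with
$\rho(v)=(\omega,s)$ for some $s$. For $j\in\omega$ let
$$U_j(v):=\begin{cases}
\{w:\nu(w)\geq j\wedge\Delta(\alpha(w),s)\geq j+1\}&\mbox{if }s\notin S,\\
\{w:\nu(w)\geq j\wedge\Delta(\alpha(w),s)\geq j\wedge
\varepsilon_s(w)=\varepsilon_s(v)\}&\mbox{if }s\in S.
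\end{cases}$$
These clopen sets decrease and have intersection $\{v\}$, so they form a
neighborhood base at $v$. In both cases
$$U_j(v)\setminus U_{j+1}(v)=
\rho^{-1}\bigl[(\{j\}\times V_j)\cup((j,\omega]\times V'_j)\bigr],$$
where $V_j$ and $V'_j$ are obtained by prescribing $j+1$ and $j+2$
coordinates, respectively. Their Haar measures are therefore $2^{-j-1}$ and
$2^{-j-2}$, whatever $v$ is. This proves (i) and (ii).

For $u\in\Fin$ we have $S+u=S$ and $\varphi_{s+u}(n,a+u)=\varphi_s(n,a)$.
Hence $(n,a)\mapsto(n,a+u)$ lifts to an autohomeomorphism of $W(S)$. Two
clopen subsets of $C$ of equal measure are disjoint unions of equally many
cylinders of a common length, and any two such cylinders are translates by
a member of $\Fin$. Thus, if $\nu(v)=\nu(v')=\omega$, there are
$\nu$-preserving homeomorphisms
$$h_j:U_j(v)\setminus U_{j+1}(v)\to U_j(v')\setminus U_{j+1}(v').$$
Assuming $v\neq v'$, choose $m$ with $U_m(v)\cap U_m(v')=\emptyset$. The
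maps $h_j$, $j\geq m$, together with $v\mapsto v'$ give a homeomorphism
$U_m(v)\to U_m(v')$. Extend it by its inverse on $U_m(v')$ and by the
identity elsewhere.
\end{proof}

Next we attach many of these spaces to a Cantor cube.

\begin{defn}
Let $J$ and $\Lambda$ be sets of size at most $\cont$. Suppose that for
each $\lambda\in\Lambda$ we are given a type $S(\lambda)$ and a continuous
map $t_\lambda:2^J\to\omega+1$. The {\em split cube} determined by these
data is
$$P:=\Bigl\{(x,(w_\lambda)_{\lambda\in\Lambda})\in2^J\times
\prod_{\lambda\in\Lambda}W(S(\lambda)):
\forall\lambda\,(\nu(w_\lambda)=t_\lambda(x))\Bigr\}.$$
The members of $J$ are its {\em base coordinates}, and the members of
$\Lambda$ are its {\em indices}. For $p\in P$ we write $x(p)$ and
$w_\lambda(p)$ for the coordinates of $p$, and $t_\lambda(p)$ for
$t_\lambda(x(p))$. We call $P$ {\em small} if $J$ and $\Lambda$ are
countable.

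If $J_0\subseteq J$, $\Lambda_0\subseteq\Lambda$, and each $t_\lambda$ with
$\lambda\in\Lambda_0$ depends only on the coordinates in $J_0$, then $J_0$
and $\Lambda_0$ determine a split cube, which we call a {\em face} of $P$.
\end{defn}

A product of at most $\cont$ split cubes is again a split cube, with the
disjoint unions of the sets of base coordinates and of the sets of indices.

Recall that a continuous map from a compact subspace of a product into a
metrizable space depends on countably many coordinates. In particular, any
countably many base coordinates and indices belong to a small face.
Moreover, if $f$ maps $P$ continuously into a metrizable space, then there
is a countable set $K\subseteq C$ such that $f(p)$ is determined by $x(p)$,
the values $\alpha(w_\lambda(p))$, and the values
$\varepsilon_s(w_\lambda(p))$ with $s\in K\cap S(\lambda)$. We say that $K$
{\em supports} $f$.

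\begin{lemma}\label{faces}
Let $P$ be a split cube.
\begin{itemize}
\item[(i)] $P$ is a separable Boolean space of weight at most $\cont$. If
$P$ is small, then it is first countable.
\item[(ii)] The projection of $P$ to any of its faces is open and onto.
\item[(iii)] Every continuous map from $P$ to a space $W(S)$, or to a small
split cube, factors continuously through the projection to a small face of
$P$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) only separability needs an argument. The map
$p\mapsto(x(p),(\alpha(w_\lambda(p)))_{\lambda\in\Lambda})$ sends $P$ onto
$2^J\times C^\Lambda$. This space is separable, being a product of at most
$\cont$ separable spaces. By Lemma \ref{piece}(ii), every nonempty open
subset of $P$ includes the full preimage of a nonempty open set. So we
obtain a dense subset of $P$ by choosing one preimage for each point of a
countable dense set.

For (ii), first omit some indices while keeping all base coordinates. The
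projection is onto because $\nu$ is. The image of a basic open set is
obtained by replacing each condition $w_\lambda\in U$ at an omitted index
by the open condition $t_\lambda(x)\in\nu[U]$. After this, omitting base
coordinates is a projection of a product onto a factor.

For (iii), let $f:P\to W(S)$ be continuous. There is a small face $P_0$,
with projection $\pi$, such that $\rho\circ f=g\circ\pi$ for a continuous
map $g$. The closed sets $g^{-1}(\omega,s)$, $s\in S$, are pairwise
disjoint. Since $P_0$ is separable, all but countably many of them have
empty interior. The images under $\pi$ of the two fibers of
$\varepsilon_s\circ f$ are open, and their intersection is included in
$g^{-1}(\omega,s)$. Hence $\varepsilon_s\circ f$ factors through $\pi$ for
all but countably many $s$. A larger small face takes care of the remaining
$s$. The induced map on that face is continuous by (ii). For a map into a
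small split cube, treat its countably many coordinates separately.
\end{proof}

Two points of $P$ are {\em $(\lambda,s)$-twins} if they agree everywhere
except at the index $\lambda$, where their coordinates are $s^0$ and $s^1$.
Such twins exist only where $t_\lambda=\omega$. This allows us to follow
the set $t_\lambda^{-1}(\omega)$ under continuous maps.

\begin{lemma}\label{twins}
Let $\pi:P\to P_0$ be the projection to a face, let $\lambda$ be an index
of $P$ but not of $P_0$, and let $s\in S(\lambda)$. Let $f:P\to W(S)$ be
continuous, where $S$ is any type. Suppose that $t_\lambda=t\circ\pi$ and
$\nu\circ f=u\circ\pi$ for some $t,u:P_0\to\omega+1$. Suppose also that
$\rho\circ f$ separates no pair of $(\lambda,s)$-twins, while $f$ separates
the $(\lambda,s)$-twins $p^0$ and $p^1$. Then for all $y$ in some
neighborhood of $\pi(p^0)$,
$$t(y)=\omega\ \Rightarrow\ u(y)=\omega.$$
\end{lemma}

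\begin{proof}
Let $P^-$ be the face obtained by omitting only $\lambda$, and let
$N:=\{q\in P^-:t_\lambda(x(q))=\omega\}$. Over each $q\in N$ there is one
pair of $(\lambda,s)$-twins, and its members depend continuously on $q$. So
the set of those $q\in N$ whose twins are separated by $f$ has the form
$N\cap O$ with $O$ open in $P^-$. By Lemma \ref{faces}(ii), the image of
$O$ in $P_0$ is a neighborhood of $\pi(p^0)$.

Let $y$ be in this image and $t(y)=\omega$. Then $y$ is the projection of a
point of $N\cap O$. The twins over that point are sent by $f$ to two
distinct points of $W(S)$ with the same image under $\rho$. At such points
$\nu=\omega$. Hence $u(y)=\omega$.
\end{proof}

We now bring in the action from Section \ref{game}. A {\em thread} is an
injective sequence $d:\omega\to E$ that converges in $\Omega$. There are
$\cont$ threads, and $G$ acts on them by $(gd)(j):=g(d(j))$. Assign
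pairwise distinct types $S(\xi,Gd)$ to the pairs consisting of an ordinal
$\xi<\cont$ and an orbit $Gd$ of threads.

\begin{defn}
Let $\xi<\cont$ and let $T\subseteq\Omega$ be nonempty and clopen. For a
thread $d$ with limit in $T$ let $m(d,T)$ be the least $m$ such that
$d(j)\in T$ for all $j\geq m$. The split cube $Y_\xi(T)$ is given by the
following data. Its base coordinates are the points of $E\cap T$ and
$\cont$ additional coordinates. Its indices are the pairs $(d,z)$, where
$d$ is a thread with limit in $T$ and $z\in2^{[m(d,T),\omega)}$. The index
$(d,z)$ has type $S(\xi,Gd)$, and
$$t_{(d,z)}(x):=\min\bigl(\{j\in[m(d,T),\omega):x(d(j))\neq z(j)\}
\cup\{\omega\}\bigr).$$
\end{defn}

The additional coordinates ensure that
$Y_\xi(T)\times2^\cont\cong Y_\xi(T)$.

\begin{lemma}\label{arithmetic}
Let $T,T'\subseteq\Omega$ be nonempty and clopen.
\begin{itemize}
\item[(i)] $Y_\xi(T)$ is homogeneous.
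\item[(ii)] $Y_\xi(gT)\cong Y_\xi(T)$ for all $g\in G$.
\item[(iii)] If $T\cap T'=\emptyset$, then
$Y_\xi(T\cup T')\cong Y_\xi(T)\times Y_\xi(T')$.
\end{itemize}
\end{lemma}

\begin{proof}
Any translation $x\mapsto x+u$ of the base lifts to $Y_\xi(T)$: move the
coordinate with index $(d,z)$ to the index $(d,z')$, where
$z'(j)=z(j)+u(d(j))$. Two points over the same $x$ can be mapped to each
other by applying Lemma \ref{piece}(iii) at every index. This proves (i).
For (ii), rename $e\in E\cap T$ as $ge$ and $(d,z)$ as $(gd,z)$, which
preserves types.

For (iii), let $L:=E\cap(T\cup T')$ and fix a thread $d$ with limit in
$T\cup T'$. For $m\geq m(d,T\cup T')$ let $R_m$ be the split cube over
$2^L$ whose indices are the $z\in2^{[m,\omega)}$, all of type $S(\xi,Gd)$,
with $t_z(x)$ the first $j\geq m$ such that $x(d(j))\neq z(j)$, or $\omega$
if there is none. Each $z\in2^{[m+1,\omega)}$ has two extensions
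$z_0,z_1\in2^{[m,\omega)}$, where $z_b(m)=b$. If $x(d(m))=b$, then
$t_{z_b}(x)=t_z(x)$ and $t_{z_{1-b}}(x)=m$. On the clopen set where
$x(d(m))=b$, replace each pair $(w_{z_0},w_{z_1})$ by
$(w_{z_b},\alpha(w_{z_{1-b}}))$. This defines a homeomorphism
$R_m\to R_{m+1}\times C^\cont$ which preserves $x$.

Finitely many such steps raise $m(d,T\cup T')$ to $m(d,T)$ or to $m(d,T')$,
according to where the limit of $d$ lies. Since $x$ is preserved, this can
be done for all threads simultaneously. Up to factors $2^\cont$, which are
absorbed, it turns $Y_\xi(T\cup T')$ into $Y_\xi(T)\times Y_\xi(T')$.
\end{proof}

We are going to apply Lemma \ref{criterion} to the spaces
$$A_\xi:=\prod_{n\geq1}Y_\xi(T_n)\quad\mbox{and}\quad B_\xi:=Y_\xi(T_0).$$
Let $\Pi$ and $\Pi_\xi$ be as in that lemma. Both are split cubes. The main
point is the following.

\begin{lemma}\label{noretract}
For every $\xi<\cont$, the space $B_\xi$ is not a retract of
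$\Pi_\xi^{k-1}$.
\end{lemma}

\begin{proof}
Let $P:=B_\xi$ and $P':=\Pi_\xi^{k-1}$. Suppose that $i:P\to P'$ and
$r:P'\to P$ are continuous and $r\circ i=\id_P$.

For $l<k-1$ and $n\geq1$, the {\em factor $(l,n)$} of $P'$ is the space
$Y_\xi(T_n)$ in the $l$-th copy of $A_\xi$. We identify $(l,n,e)\in J^*$
with the base coordinate $e$ of this factor. If an index $\mu$ of $P'$ has
type $S(\xi,Gd)$, then it is an index $(gd,z)$ of some factor $(l,n)$. In
particular, $t_\mu$ then depends only on the coordinates in $J^*$.

Choose a small face $P'_0$ of $P'$, with projection $\pi'$, whose base
coordinates include $J^*$ and for which there is a continuous map
$r_0:P'_0\to2^{E_0}$ with
$$r_0(\pi'(q))=x(r(q))\restriction E_0\quad\mbox{for all }q\in P'.$$
By Lemma \ref{faces}(iii), there are a small face $P_0$ of $P$, with
projection $\pi$, whose base coordinates include $E_0$, and a continuous
map $i_0:P_0\to P'_0$ with $i_0\circ\pi=\pi'\circ i$. Then
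$r_0(i_0(y))=x(y)\restriction E_0$ for all $y\in P_0$.

Call a type {\em new} if no index of $P_0$ or of $P'_0$ has this type. All
but countably many types are new. For every index $\lambda$ of $P$, the map
$t_\lambda$ depends only on the coordinates in $E_0$, so we may evaluate it
on $2^{E_0}$ and on $P_0$. Similarly, if an index $\mu$ of $P'$ has the
same type as $\lambda$, then we may evaluate $t_\mu$ on $P'_0$.

\begin{claim}\label{transport}
Let $\lambda$ be an index of $P$ whose type $S$ is new, and let
$y_0\in P_0$ satisfy $t_\lambda(y_0)=\omega$. Then $P'$ has an index $\mu$
of type $S$ such that for all $y$ in some neighborhood of $y_0$,
$$t_\lambda(y)=\omega\ \Leftrightarrow\ t_\mu(i_0(y))=\omega.$$
\end{claim}

Fix $p\in P$ with $\pi(p)=y_0$. For $v\in W(S)$ with $\nu(v)=\omega$ let
$p[v]\in P$ be obtained by replacing $w_\lambda(p)$ by $v$. Since $S$ is
new, $\pi(p[v])=y_0$. Let
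$$\psi:=w_\lambda\circ r:P'\to W(S).$$
By Lemma \ref{faces}(iii), $\psi$ factors through a small face $P'_1$ of
$P'$. Let $J'_1$ and $\Lambda'_1$ be its sets of base coordinates and of
indices. We choose three countable subsets of $C$.

First, let $K_1$ support $\rho\circ\psi$.

Next, for $a\in C$ let $v(a)$ be the point of $W(S)$ over $(\omega,a)$,
where $v(a):=a^0$ if $a\in S$. For $\mu\in\Lambda'_1$ put
$$f_\mu(a):=\alpha\bigl(w_\mu(i(p[v(a)]))\bigr).$$
This is a continuous function of $a$ and of countably many of the values
$\varepsilon_s(v(a))$. Each of these values is continuous in $a$ except
possibly at $s$. Hence $f_\mu$ is Borel. By Lemma \ref{types} there is a
countable set $K_2$ such that uncountably many $s\in S$ satisfy
\begin{equation}\label{values}
f_\mu(s)\in S\cup K_2\quad\mbox{for all }\mu\in\Lambda'_1.
\end{equation}

Finally, let $\sigma$ be the map on $P'$ that records
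$x(q)\restriction J'_1$ and the values $\alpha(w_\mu(q))$ and
$\varepsilon_{s'}(w_\mu(q))$ for $\mu\in\Lambda'_1$ and
$s'\in S(\mu)\cap(K_1\cup K_2)$. Its range is metrizable, and $\sigma(q)$
determines $\rho(w_\mu(q))$ for every $\mu\in\Lambda'_1$. Let $K_3$ support
$\sigma\circ i$.

Now fix $s\in S\setminus K_3$ satisfying \eqref{values}. Let
$q^0:=i(p[s^0])$ and $q^1:=i(p[s^1])$. Then $\sigma(q^0)=\sigma(q^1)$,
whereas $\psi(q^0)=s^0$ and $\psi(q^1)=s^1$. Let
$$M:=\{\mu\in\Lambda'_1:w_\mu(q^0)\neq w_\mu(q^1)\}.$$
For $\mu\in M$, the points $w_\mu(q^0)$ and $w_\mu(q^1)$ are the two points
over $(\omega,f_\mu(s))$. Since $\sigma$ does not distinguish them,
$f_\mu(s)\in S(\mu)\setminus(K_1\cup K_2)$. By \eqref{values},
$f_\mu(s)\in S$. Distinct types are disjoint, so every $\mu\in M$ has type
$S$. In particular, no member of $M$ is an index of $P'_0$.

Enumerate the countable set $M$. Starting from $q^0$, replace the
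coordinates $w_\mu(q^0)$, $\mu\in M$, by $w_\mu(q^1)$, one at a time. All
points obtained lie in $P'$ and are mapped by $\pi'$ to $i_0(y_0)$. Their
projections to $P'_1$ reach, or converge to, the projection of $q^1$. So
the continuous function $\varepsilon_s\circ\psi$ changes its value at some
step. This gives an index $\mu\in M$ and a pair of $(\mu,f_\mu(s))$-twins
over $i_0(y_0)$ that are separated by $\psi$.

We apply Lemma \ref{twins} twice. The map $w_\mu\circ i$ separates $p[s^0]$
and $p[s^1]$. Since $s\notin K_3$, the map $\rho\circ w_\mu\circ i$
separates no $(\lambda,s)$-twins. Also
$\nu\circ w_\mu\circ i=t_\mu\circ i_0\circ\pi$. Hence for $y$ near $y_0$,
$$t_\lambda(y)=\omega\ \Rightarrow\ t_\mu(i_0(y))=\omega.$$
Since $f_\mu(s)\notin K_1$, the map $\rho\circ\psi$ separates no
$(\mu,f_\mu(s))$-twins. Also $\nu\circ\psi=t_\lambda\circ r_0\circ\pi'$.
Hence for $y'\in P'_0$ near $i_0(y_0)$,
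$$t_\mu(y')=\omega\ \Rightarrow\ t_\lambda(r_0(y'))=\omega.$$
Substituting $y'=i_0(y)$ gives the converse of the previous implication.
This proves Claim \ref{transport}.

\medskip
Let $y_0\in P_0$ be a point with $x(y_0)\restriction E_0=0$. As $e$ runs
through the countably infinite set $E_0$, the characteristic functions
$1_{\{e\}}$ converge to $0$ in $2^{E_0}$. The space $P_0$ is first
countable, and its projection to $2^{E_0}$ is open and onto. So there are
points $y_e\in P_0$ with $x(y_e)\restriction E_0=1_{\{e\}}$ such that every
neighborhood of $y_0$ contains all but finitely many $y_e$. By the
continuity of $i_0$, for every $\beta\in J^*$ the set
$$\Phi(\beta):=\{e\in E_0:x(i_0(y_e))(\beta)\neq x(i_0(y_0))(\beta)\}$$
is finite.

Orbits of threads are countable, so $S(\xi,Gd)$ is new for all but
countably many threads $d$. By Lemma \ref{sequences} we can therefore
choose a thread $d$ with range $D\subseteq E_0$ such that $S(\xi,Gd)$ is
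new and $\Phi_\theta[D]\mathbin{\triangle}D$ is infinite for all
$\theta\in\Theta$. Let $\lambda$ be the index $(d,0)$ of $P$. Then
$t_\lambda(y_0)=\omega$, and
$$t_\lambda(y_e)\neq\omega\ \Leftrightarrow\ e\in D.$$
Let $\mu$ be given by Claim \ref{transport}. It is an index $(gd,z)$ of
some factor $(l,n)$. Since $t_\mu(i_0(y_0))=\omega$, we have
$z(j)=x(i_0(y_0))(l,n,gd(j))$ for all $j\geq m(gd,T_n)$. It follows that
$$t_\mu(i_0(y_e))\neq\omega\ \Leftrightarrow\
e\in\bigcup_{j\geq m(gd,T_n)}\Phi(l,n,gd(j)).$$
By the claim, this union differs from $D$ by a finite set. By the
finiteness of the values of $\Phi$, it also differs from
$\Phi_{(l,n,g)}[D]$ by a finite set. This contradicts the choice of $d$.
\end{proof}

It only remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
For every $n$, the space $\Omega$ is partitioned into $k$ translates of
$T_n$. So $Y_\xi(T_n)^k\cong Y_\xi(\Omega)$ by Lemma \ref{arithmetic}, and
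therefore
$$A_\xi^k\cong Y_\xi(\Omega)^\omega\cong B_\xi^\omega.$$
This gives hypothesis (i) of Lemma \ref{criterion}. Hypothesis (ii) is
Lemma \ref{noretract}. We obtain $2^\cont$ pairwise nonhomeomorphic
retracts of $\Pi$ such that the product of any $k$ of them is homeomorphic
to
$$H:=\prod_{\xi<\cont}B_\xi^\omega.$$
The space $H$ is homogeneous by Lemma \ref{arithmetic}(i). Since
$H\cong H\times2^\cont$, it has weight $\cont$ and no isolated points, and
$\Clop(H)$ is homogeneous by Lemma \ref{clopen}.

Let $X$ be one of the retracts. It is a separable Boolean space by Lemma
\ref{faces}(i). Because $X^k\cong H$, it has weight $\cont$ and no isolated
points. Thus statement (i) of the theorem follows from Lemma
\ref{rearrange}. Finally, $X^\omega\cong H^\omega\cong H\cong X^k$, and so
$X^n\cong X^{n-k}\times X^\omega\cong H$ for every finite $n\geq k$.
\end{proof}

Stone duality turns products of spaces into free products of algebras. So
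the theorem has the following algebraic consequence.

\begin{corollary}
For every $k\geq2$ there is a rigid $\sigma$-centered Boolean algebra $B$
of size $\cont$ such that, for $1\leq n\leq\omega$, the free product of $n$
copies of $B$ is homogeneous if and only if $n\geq k$.
\end{corollary}

\begin{proof}
Let $B:=\Clop(X)$ for one of the spaces $X$ just constructed. It is rigid
because $X$ is, and $\sigma$-centered because $X$ is separable. The case
$n\geq k$ is Theorem \ref{main}(ii). If $n<k$ and $U$ is a nonempty proper
clopen subset of $X$, then the clopen subsets $U^n$ and $(X\setminus U)^n$
of $X^n$ are not homeomorphic, by Lemma \ref{criterion}(b).
\end{proof}

\end{document}
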